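\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bX}{\mathbf X}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{{|\kern-.25ex|\kern-.25ex|#1|\kern-.25ex|\kern-.25ex|}}

\begin{document}

\title{A Three-Series Theorem for Gaussian Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

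\begin{abstract}
We characterise the centred H\"older Gaussian processes whose polygonal approximations converge, at a polynomial rate, in a H\"older rough path metric. The components may be dependent, the increments non-stationary, and the H\"older exponent arbitrarily small. The condition is that three explicit series built from the covariance are small or, equivalently, that the first four levels of the signature converge. The number four cannot be lowered. For i.i.d.\ components the optimal number is three, so that convergence of the L\'evy area alone is not enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Rough path theory \cite{Lyo98} solves a differential equation driven by an irregular signal once enough iterated integrals of the signal are given. For a random signal, the natural candidates are limits of the iterated integrals of its polygonal approximations, and the first question is whether these limits exist. Coutin and Qian \cite{CQ02} showed that for fractional Brownian motion they do exactly when $H>1/4$. For general Gaussian processes with independent components, there are sufficient conditions: finite 2D $\rho$-variation of the covariance with $\rho<2$, due to Friz and Victoir \cite{FV10a} (see also \cite{FGGR16}), and controlled complementary Young regularity with exponent $\alpha>1/4$, due to Gassiat and Klose \cite{GK23}.

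In this article, we give a condition that is \emph{necessary and sufficient}, and which applies to every centred Gaussian process with H\"older covariance; see Theorem~\ref{thm:main}. Refining a polygon adds triangles to it. The lifts converge at a polynomial rate if and only if three sums over these triangles are polynomially small. The sums measure the area, the first chaos of the third level, and the mean of the fourth level. Thus four levels of the signature decide the convergence of all levels, and also its rate. By comparison, Lyons's extension theorem asks for $\lfloor1/\alpha\rfloor$ levels of an $\alpha$-H\"older path.

The approach of \cite{GK23}, which originates in work on singular SPDEs \cite{LOTT24,HS24}, is to estimate the Malliavin derivative of the signature. This leaves the expectation, which is controlled there up to level three (five for i.i.d.\ components). We also differentiate the signature, but replace the Poincar\'e inequality by integration by parts against a single triangle. Since an area is quadratic in the noise, only two derivatives appear, whatever the level. A rigidity lemma, stating that Gaussian vectors which span little area are nearly proportional, then shows that these derivatives produce no obstruction beyond the three series.

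We show that neither of the two higher series can be omitted, and we recover the existence of the lifts of \cite{FV10a,GK23} with a weaker assumption in place of independence and without the restriction $\alpha>1/4$.

Two features of the result should be stressed. First, it concerns polynomial rates; we do not treat convergence without a rate. Second, for completely general processes we allow one additional vertex in each interval of the partition, given by a local average of the path. Under a mild non-degeneracy assumption, which holds for i.i.d.\ components, the theorem is true for the usual piecewise linear interpolations alone.

Summing inscribed triangles is a classical way to define areas; see \cite{FdLP06}, and \cite{AY26} for recent results on deterministic curves. A complementary question, the classification of all local lifts of fractional Brownian motion, is studied in \cite{CF26}.

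\section{Preliminaries and main result}

\subsection{Notation and preliminary results}

We write $\|\cdot\|$ for the $L^2(\mathbb P)$-norm and $|\cdot|$ for the norm of a deterministic Hilbert space. Throughout, $d\ge2$ and $X:[0,1]\to\R^d$ is a continuous centred Gaussian process such that, for some $\alpha\in(0,1]$,
\begin{equation}\label{eq:holder}
X_0=0,\qquad \|X_{s,t}\|\lesssim|t-s|^\alpha,\qquad\text{where } X_{s,t}:=X_t-X_s .
\end{equation}
For $I=[s,t]$ we also write $X_I:=X_{s,t}$. The letter $\kappa$ denotes an arbitrarily small positive number, on which implicit constants may depend.

\subsubsection*{Gaussian analysis}
Let $\cH$ be the Cameron--Martin space, $D$ the Malliavin derivative, $D^*$ its adjoint, and $\Pi_1$ the projection onto the first chaos. If $x$ is an $\R^d$-valued element of the first chaos, then $Dx$ is deterministic and we write $x(h):=D_hx$. We use two standard facts \cite{Jan97,Nua06}.
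\begin{itemize}[leftmargin=*]
\item On a fixed inhomogeneous chaos, with values in a Hilbert space, all $L^p$-norms are equivalent and $D$, $D^*$ are bounded. In particular, $\|YZ\|\lesssim\|Y\|\|Z\|$ there.
\item Let $T-\E T$ belong to the second chaos, put $\tau=\frac12D^2T$, and let $F$ belong to a finite chaos. The rule $FD^*u=D^*(Fu)+\langle DF,u\rangle$ gives
\begin{equation}\label{eq:ibp}
FT=F\,\E T+(D^*)^2(F\tau)+2D^*(\tau\cdot DF)+\langle\tau,D^2F\rangle ,
\end{equation}
where the dot denotes contraction of one factor of $\cH$.
\end{itemize}

\subsubsection*{Signatures and rough paths}
We work in the tensor algebra $\cT$ over $\R^d$, truncated at an arbitrary level $n$, and set $\ad x\,(y)=[x,y]=xy-yx$ and $\Ad_g y=gyg^{-1}$. The signature of a path $x$ is $S(x)_{s,t}$, and its $k$-th level is $S^k(x)_{s,t}$. We use the distances
\[
\rho_{\beta,n}(\mathbf x,\mathbf y):=\max_{k\le n}\sup_{s<t}\frac{|\mathbf x^k_{s,t}-\mathbf y^k_{s,t}|}{|t-s|^{k\beta}} .
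\]
Kolmogorov's criterion \cite[App.~A]{FV10b} reads as follows. Suppose that the $k$-th levels of the signatures of two random Lipschitz paths are $O(|t-s|^{k\beta})$ and differ by $O(\eta|t-s|^{k\beta})$, in every $L^p$ and for all $k\le n$. Then their $\rho_{\beta',n}$-distance is $O(\eta)$ in every $L^p$, for all $\beta'<\beta$.

\subsubsection*{Unconditional sums}
For a family $(U_j)_{j\le N}$ in a Hilbert space, which may be $L^2(\mathbb P)$, and a set $J$ of indices, let
\[
\tn U_J:=\sup_{|\epsilon_j|\le1}\Big|\sum_{j\in J}\epsilon_jU_j\Big|,\qquad \tn U:=\tn U_{\{1,\dots,N\}} .
\]
In a fixed finite-dimensional space, $\tn U\asymp\sum_j|U_j|$. Averaging over independent signs shows that, for disjoint $J_k\subset J$,
\begin{equation}\label{eq:super}
\sum_k\tn U_{J_k}^2\le\tn U_J^2 .
\end{equation}
A \emph{node} of height $l\le\lceil\log_2N\rceil$ is a non-empty set $\nu=\{k2^l+1,\dots,(k+1)2^l\}\cap\{1,\dots,N\}$; nodes of different heights are regarded as distinct. The left and right children of $\nu$ are $\nu^-$ and $\nu^+$, the latter possibly empty.

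Borrowing a notation from \cite{EKY13}, we write $Y\prec r$ if $\|Y\|_{L^p}\lesssim_{p,\kappa}N^\kappa r$ for all $p<\infty$ and $\kappa>0$, uniformly in all other parameters. This relation is preserved by products, by sums of $O(\log^C2N)$ terms, and by maxima over $O(N^C)$ terms. For instance, $\sum_\nu\tn U_\nu^2\prec\tn U^2$.

\begin{lemma}\label{lem:prod}
Let $u_1,\dots,u_N$ be $\cT$-valued elements of a fixed finite chaos, without level zero, such that $\tn u\prec1$. Then the ordered products $P_\nu:=\prod_{j\in\nu}(1+u_j)-1$ satisfy $P_\nu\prec\tn u_\nu$.
\end{lemma}

\begin{proof}
We have $P_\nu=\sum_{j\in\nu}u_j+\sum_{\nu'\subset\nu}P_{\nu'^-}P_{\nu'^+}$. By induction on the level and \eqref{eq:super}, the second sum is $\prec\sum_{\nu'\subset\nu}\tn u_{\nu'}^2\prec\tn u_\nu^2\prec\tn u_\nu$.
\end{proof}

\subsection{Main result}

A \emph{sampling} $\pi$ consists of a partition $0=t_0<\dots<t_N=1$, of mesh $|\pi|$, and a probability measure $\mu_j$ on each \emph{cell} $I_j=[t_{j-1},t_j]$. The \emph{apex} of the cell is $Q_j=\int X\dd\mu_j$. Let $X^\pi$ be the polygon which equals $X_{t_j}$ at time $t_j$ and $Q_j$ at time $\int r\,\mu_j(\mathrm dr)$. By Jensen's inequality, $X^\pi$ satisfies \eqref{eq:holder} uniformly in $\pi$. A cell is \emph{flat} if $\mu_j$ is the Dirac mass at $t_{j-1}$. We call $\pi$ \emph{inscribed} if all $\mu_j$ are Dirac masses. The corresponding polygons are exactly the piecewise linear interpolations of $X$.

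Each cell carries a triangle with vertices $X_{t_{j-1}},Q_j,X_{t_j}$. Let $w_j=w_j(v)$ be its point with barycentric coordinates $v$, and let $\mathrm dv$ be the uniform probability measure on the simplex. Put
\[
a_j=Q_j-X_{t_{j-1}},\qquad b_j=X_{t_j}-Q_j,\qquad
A_j=\tfrac12\sum_{i<j}[X_{t_{i-1}},X_{t_i}]+\tfrac12[X_{t_{j-1}},w_j].
\]
Thus $A_j$ is the L\'evy area of the polygon through $X_{t_0},\dots,X_{t_{j-1}},w_j$. Define
\begin{equation}\label{eq:Z}
T_j=[a_j,b_j],\qquad Z^3_j=[w_j,T_j],\qquad Z^4_j=[A_j,T_j]+\tfrac12[w_j,[w_j,T_j]] .
\end{equation}
The \emph{three series} are
\[
\Sigma_2(\pi)=\tn T,\qquad \Sigma_3(\pi)=\tn{\Pi_1Z^3},\qquad \Sigma_4(\pi)=\tn{\E Z^4}.
\]
By Wick's formula, they are explicit in terms of the covariance. We interpret them in one of two settings.
\begin{enumerate}[label=(\Alph*)]
\item $X$ is arbitrary and all samplings are admissible. In $\Sigma_3$ and $\Sigma_4$, we take the supremum over $v$.
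\item $X$ is \emph{balanced}: the two largest eigenvalues of the covariance matrix of $X_{s,t}$ are comparable, uniformly in $s<t$. Only inscribed samplings are admissible. In $\Sigma_3$ and $\Sigma_4$, we replace $Z^k_j$ by $\int Z^k_j\dd v$.
\end{enumerate}

\begin{theorem}\label{thm:main}
In either setting, the following are equivalent, with $\pi$ ranging over all admissible samplings.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $\beta,\gamma>0$ and a random geometric $\beta$-H\"older rough path $\bX$ over $X$ such that, for all $n$ and all $p<\infty$,
\[
\big\|\rho_{\beta,n}(S(X^\pi),\bX)\big\|_{L^p}\lesssim_{n,p}|\pi|^\gamma .
\]
\item There are $\theta>0$ and square integrable random variables $\bX^k_{0,1}$ such that
\[
\|S^k(X^\pi)_{0,1}-\bX^k_{0,1}\|\lesssim|\pi|^\theta\qquad\text{for }k=2,3,4 .
\]
\item There is $\theta>0$ such that $\Sigma_2(\pi)+\Sigma_3(\pi)+\Sigma_4(\pi)\lesssim|\pi|^\theta$.
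\end{enumerate}
If \textup{(b)} or \textup{(c)} holds with exponent $\theta$, then \textup{(a)} holds for every $\beta<\min(\alpha,\theta/4)$, and for every $k$,
\begin{equation}\label{eq:rate}
\|S^k(X^\pi)_{0,1}-\bX^k_{0,1}\|\lesssim_k|\pi|^{\theta-\kappa}.
\end{equation}
\end{theorem}

By Lyons's continuity theorem, (a) implies that the solutions of differential equations with $C_b^\infty$ vector fields driven by $X^\pi$ converge in probability.

\begin{remark}\label{rem:extra}
The proof gives three refinements that we use in Section~\ref{sec:app}.
\begin{enumerate}[label=(\roman*)]
\item Instead of (c), it suffices to assume that, for all $\kappa>0$ and all admissible samplings with $N$ cells,
\begin{equation}\label{eq:H}
\Sigma_2(\pi)+\Sigma_3(\pi)+\Sigma_4(\pi)\lesssim_\kappa N^\kappa|\pi|^\theta .\tag{H}
\end{equation}
\item For $k=2,3$, the bound \eqref{eq:rate} only uses the series $\Sigma_2,\dots,\Sigma_k$.
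\item Suppose that the rescaled processes
\begin{equation}\label{eq:rescale}
r\mapsto|t-s|^{-\beta}X_{s,s+r(t-s)},\qquad r\in[0,1],
\end{equation}
satisfy \eqref{eq:holder} and \eqref{eq:H} uniformly in $s<t$, for some $\beta\le\alpha$. Then (a) holds with every exponent below $\beta$.
\end{enumerate}
\end{remark}

The implication (a)$\Rightarrow$(b) is trivial. We prove (b)$\Rightarrow$(c) in Section~\ref{sec:nec}, and \eqref{eq:H}$\Rightarrow$(a) in Sections~\ref{sec:mult}--\ref{sec:suff}.

\subsection{Necessity of the three series}\label{sec:nec}

A \emph{move} is a pair $(\pi,\pi')$ of admissible samplings with the same partition, together with a set $J$ of cells, such that $\pi$ is flat on $J$ and agrees with $\pi'$ outside $J$. For $j\in J$, let $T_j$ and $w_j$ refer to $\pi'$, and put
\[
G_j=G_j(v):=S(X^\pi)_{0,t_{j-1}}\exp(w_j-X_{t_{j-1}}).
\]
For $j\notin J$, put $T_j=0$. Let $A_j$ be the second level of $\log G_j$. Then \eqref{eq:Z} lists the levels $2$, $3$ and $4$ of $\Ad_{G_j}T_j$. If all cells of $\pi$ are flat, this agrees with the previous notation. The next lemma is a form of the non-abelian Stokes formula.

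\begin{lemma}\label{lem:stokes}
For every move and every $k\le N$,
\[
S(X^{\pi'})_{0,t_k}=(1+u_1)\cdots(1+u_k)\,S(X^\pi)_{0,t_k},\qquad
u_j=\frac12\int\Ad_{G_j}T_j\dd v+\Ad_{S(X^\pi)_{0,t_{j-1}}}R_j,
\]
where $R_j$ starts at level four and $\|R_j\|\lesssim\|T_j\|^2$.
\end{lemma}

\begin{proof}
By Chen's identity, the product formula holds with $1+u_j=\Ad_{S(X^\pi)_{0,t_{j-1}}}(e^{a}e^{b}e^{-a-b})$, where $a=a_j$ and $b=b_j$. Let $y=a+rb$ and $L(r)=e^ae^{rb}e^{-y}$. Duhamel's formula and $[y,b]=T_j$ give
\[
L^{-1}\partial_rL=\int_0^1(\Ad_{e^y}-\Ad_{e^{sy}})\,b\dd s=\int_0^1s\,\Ad_{e^{sy}}T_j\dd s .
\]
Under $2s\dd s\dd r$, the point $sy$ is uniformly distributed on the triangle with vertices $0,a,a+b$. The first Picard iterate therefore gives the main term. All later iterates contain at least two factors $T_j$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)}]
Fix $\pi$, and let $\pi_J$ be obtained from it by flattening the cells outside $J$. We apply Lemma~\ref{lem:stokes} to the move $(\pi_\emptyset,\pi_J)$, noting that $u_j$ does not depend on $J\ni j$. By (b), the levels $2,3,4$ of $\prod_{j\in J}(1+u_j)$ are $O(|\pi|^\theta)$ in $L^2$, uniformly in $J$.

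The levels $2$ and $3$ of this product are those of $\sum_{j\in J}u_j$. At level $4$, there is an additional sum over pairs $j<j'$. Retain each element of $J$ independently with probability $p$, and average. This multiplies the linear sum by $p$ and the sum over pairs by $p^2$. Taking $p=1$ and $p=\frac12$, we bound the linear sum by itself. Since $\sum_j\|R_j\|\lesssim\tn T^2$, we obtain
\begin{equation}\label{eq:avg}
\tn T+\tn{{\textstyle\int} Z^3\dd v}+\tn{{\textstyle\int} Z^4\dd v}\lesssim|\pi|^\theta .
\end{equation}
This settles setting (B).

In setting (A), fix an interior point $v'$ of the simplex and replace every apex $Q_j$ by $w_j(v')$, which is again an average of $X$ over $I_j$. This multiplies $T_j$ by the middle coordinate of $v'$. Hence \eqref{eq:avg} also holds for the averages of $Z^k_j$ over the subtriangle with apex $v'$ and the same base.

Now $Z^k_j$ is a polynomial of degree at most two in $v$. The map which sends such a polynomial to its subtriangle average, viewed as a polynomial in $v'$, multiplies the leading homogeneous part by a positive constant. It is therefore invertible. Consequently, $Z_j^k(v)$ is a linear combination of the averages for six fixed interior points $v'$, with bounded coefficients that do not depend on $j$. This gives (c).
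\end{proof}

\subsection{Rigidity and multipliers}\label{sec:mult}

For first chaos vectors $y,y'$, let $\cK(y,y')$ be the tensor representing the bilinear map $(h,h')\mapsto[y(h),y'(h')]$ on $\cH$. Its norm is the $L^2(\mathbb P;\cH)$-norm of $[Dy,y']$. The area only controls a part of this tensor, since
\begin{equation}\label{eq:polar}
\begin{aligned}
\cK(y,y')-\cK(y',y)&=D^2[y,y'],\\
\cK(y,y')+\cK(y',y)&=2\cK(\tfrac{y+y'}2,\tfrac{y+y'}2)-2\cK(\tfrac{y-y'}2,\tfrac{y-y'}2).
\end{aligned}
\end{equation}
The following lemma shows that the rest essentially points in a single direction.

\begin{lemma}\label{lem:rigid}
Let $\cC$ be a compact, convex, symmetric set of $\R^d$-valued first chaos vectors. Put $\ell=\max_\cC\|y\|$ and $\omega=\max_{\cC\times\cC}\|[y,y']\|$. Let $x\in\cC$ maximise $|\cK(x,x)|$, and put $q=\cK(x,x)$. Then there is a function $\lambda:\cC\to[-1,1]$ such that, for all $y,y'\in\cC$,
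\[
|\cK(y,y')-\lambda(y)\lambda(y')q|\lesssim_d\omega,\qquad |q|\,\|y-\lambda(y)x\|\lesssim_d\ell\omega .
\]
\end{lemma}

\begin{proof}
If $|q|\le\omega$, take $\lambda=0$ and use \eqref{eq:polar}. Suppose that $|q|>\omega$. After a rotation of $\R^d$, the components of $x$ are $x_k=\sigma_k\xi_k$, with $\sigma_1\ge\sigma_2\ge\dots\ge0$ and independent standard Gaussians $\xi_k$. Then $|q|\asymp\sigma_1\sigma_2$.

Put $\lambda_0(y)=\E[y_2\xi_2]/\sigma_2$ and $z=y-\lambda_0(y)x$. As $[x,z]=[x,y]$, the second chaos kernel of $\sigma_1\xi_1z_k-\sigma_k\xi_kz_1$ is $O(\omega)$ for each $k\ge2$. Take $k=2$ and contract this kernel with $\xi_2$. The first product contributes nothing, because $\xi_1$ and $z_2$ are orthogonal to $\xi_2$. The second gives $\frac12\sigma_2(z_1+\E[z_1\xi_2]\xi_2)$. Hence
\[
\sigma_2\|z_1\|\lesssim\omega,\qquad\text{and then}\qquad\sigma_1\|z_k\|\lesssim\omega\quad\text{for }k\ge2 .
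\]
A bracket only involves products of distinct components. With $z'$ defined from $y'$ in the same way, we thus have
\[
|\cK(x,z)|+|\cK(z,x)|\lesssim\omega,\qquad|\cK(z,z')|\lesssim\frac{\omega^2}{\sigma_1\sigma_2}\lesssim\omega,\qquad |q|\,\|z\|\lesssim\ell\omega .
\]
It follows that
\[
\cK(y,y')=\lambda_0(y)\lambda_0(y')q+O\big(\omega(1+|\lambda_0(y)|+|\lambda_0(y')|)\big).
\]
For $y'=y$, the maximality of $x$ yields $|\lambda_0(y)|\le1+C\omega/|q|$. We let $\lambda$ be the truncation of $\lambda_0$ to $[-1,1]$.
\end{proof}

From now on we assume \eqref{eq:H}, and we fix a partition with $N$ cells. For a node $\nu$, let $I_\nu$ be the union of its cells and $s_\nu$ the left endpoint of $I_\nu$. Let $\cC_\nu$ be the closed convex hull of $\{X_{s,t}:s,t\in I_\nu\}$. The quantities of Lemma~\ref{lem:rigid} for this set are denoted by $\ell_\nu,\omega_\nu,x_\nu,q_\nu,\lambda_\nu$. We identify the leaf $\{j\}$ with $j$.

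The bracket of two increments in $I_\nu$ is a sum of two terms $\pm[X_{s,u},X_{u,t}]$ with $s\le u\le t$ in $I_\nu$. Choose a maximal such triangle for each node of a given height. These are triangles of one inscribed sampling with at most $3N$ cells. Therefore \eqref{eq:super} and the bound on $\Sigma_2$ give
\begin{equation}\label{eq:omega}
\sum_\nu\omega_\nu^2\prec1 .
\end{equation}

Let $\cE$ be $\cH$ or $\cH\otimes\cH$. We call a family $(Y_j)_{j\le N}$ of random elements of $\cE$ a \emph{multiplier} if $Y_j=\sum_{\nu\ni j}Y_{j,\nu}$, where
\begin{itemize}[leftmargin=*]
\item $Y_{j,\nu}$ lies in a possibly random subspace $W_\nu$, which depends only on $\nu$ and has dimension $O(\log^C2N)$;
\item $Y_{j,\nu}\prec r_\nu$, for deterministic numbers satisfying $\sum_\nu r_\nu^2\prec1$.
\end{itemize}
Tensor-valued objects are treated entry by entry. A \emph{combination} will always mean a linear combination of $O(\log^C2N)$ terms whose coefficients are random, may depend on $j$, and are $\prec1$. Combinations of multipliers are multipliers. So is the tensor product of two $\cH$-valued multipliers: we assign $Y_{j,\nu}\otimes Y'_{j,\nu'}$ to the lower of the two nodes.

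The next lemma is a variant of the fact that Hilbert--Schmidt operators are absolutely summing \cite{DJT95}.

\begin{lemma}\label{lem:contract}
Let $(Y_j)$ be an $\cE$-valued multiplier, let $\cE'$ be a Hilbert space, and let $U_j\in\cE\otimes\cE'$ be deterministic. Then $\sum_j\epsilon_jU_j\cdot Y_j\prec\tn U$ for all $|\epsilon_j|\le1$, where the dot denotes contraction in $\cE$.
\end{lemma}

\begin{proof}
Fix a realisation and an orthonormal basis $(f_{\nu,i})_i$ of each $W_\nu$. The sum equals
\[
\sum_{\nu,i}\Big(\sum_{j\in\nu}\epsilon_j\langle Y_{j,\nu},f_{\nu,i}\rangle U_j\Big)\cdot f_{\nu,i}.
\]
Its norm is at most $\sum_\nu\dim W_\nu\,\max_j|Y_{j,\nu}|\,\tn U_\nu\prec\sum_\nu r_\nu\tn U_\nu$. We conclude by Cauchy--Schwarz and \eqref{eq:super}.
\end{proof}

\begin{lemma}\label{lem:mult}
Choose $y_\nu\in\cC_\nu$ for each node. For each $j$, choose a node $\nu=\nu(j)\ni j$ and $y'_j\in\cC_\nu$. Then
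\[
[Dy_\nu,y'_j],\qquad[Dy_\nu,y'_j]\otimes Dy_\nu,\qquad[Dy_\nu,y'_j]\otimes DX_{s_\nu}
\]
are multipliers. If $X$ is balanced and $p_j,p_j'\in\cC_j$, then so are
\[
\ell_jDp_j,\qquad\ell_jDp_j\otimes Dp'_j,\qquad\ell_jDp_j\otimes DX_{t_{j-1}} .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid}, for each child $\nu'$ of $\nu$ and each $y\in\cC_\nu$,
\begin{equation}\label{eq:rec}
q_{\nu'}=\mu\,q_\nu+O(\omega_\nu)\ \text{ with }|\mu|\le1,\qquad
q_\nu\otimes Dy=\lambda_\nu(y)\,q_\nu\otimes Dx_\nu+O(\omega_\nu).
\end{equation}
Put $q'_\nu=q_\nu\otimes Dx_\nu$ and $q''_\nu=q_\nu\otimes DX_{s_\nu}$. Taking $y=x_{\nu'}$ and $y=X_{s_\nu,s_{\nu'}}$, we find
\[
q'_{\nu'}=\mu'q'_\nu+O(\omega_\nu),\qquad q''_{\nu'}=\mu\,q''_\nu+\mu''q'_\nu+O(\omega_\nu),\qquad|\mu'|,|\mu''|\le1 .
\]
The three error terms depend only on $\nu'$. Iterating up to the root, we write each of $q_\nu,q'_\nu,q''_\nu$ as a linear combination, with coefficients $O(\log2N)$, of the three tensors at the root and the error terms along the branch leading to $\nu$. By \eqref{eq:omega}, the squared norms of all these error terms have a sum $\prec1$.

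We evaluate the second factor of $\cH$ in these tensors at the noise, that is, we apply the isometry from $\cH$ onto the first chaos. This shows that
\[
[Dx_\nu,x_\nu],\qquad[Dx_\nu,x_\nu]\otimes Dx_\nu,\qquad[Dx_\nu,x_\nu]\otimes DX_{s_\nu}
\]
are multipliers. By \eqref{eq:rec}, so is $[Dx_\nu,x_\nu]\otimes Dy_\nu$. Finally, the difference
\[
[Dy_\nu,y'_j]-\lambda_\nu(y_\nu)\lambda_\nu(y'_j)[Dx_\nu,x_\nu]
\]
is $\prec\omega_\nu$, and its entries lie in the span of the components of $Dy_\nu$ and $Dx_\nu$. It is thus a multiplier, and remains one after tensoring with $Dy_\nu$ or $DX_{s_\nu}$. This proves the first claim.

If $X$ is balanced, then $|q_\nu|\gtrsim\ell_\nu^2$, because $\ell_\nu$ is attained at an increment. Lemma~\ref{lem:rigid} then gives $\ell_\nu\|y-\lambda_\nu(y)x_\nu\|\lesssim\omega_\nu$ on $\cC_\nu$. Hence \eqref{eq:rec} holds with $q_\nu$ replaced by $\ell_\nu Dx_\nu$. The same iteration, together with $\ell_jDp_j=\lambda_j(p_j)\ell_jDx_j+O(\omega_j)$, proves the second claim.
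\end{proof}

\subsection{The main estimate}

For a move, let $\Lambda=\tn T+\tn{\Pi_1Z^3}+\tn{\E Z^4}$, interpreted according to the setting. Terms above the truncation level $n$ are omitted.

\begin{lemma}\label{lem:Lambda}
If the cells in $J$ have length at most $\delta\le1$, then $\Lambda\lesssim N^\kappa\delta^{\theta-\kappa}$.
\end{lemma}

\begin{proof}
Starting from $\pi'$, flatten the cells outside $J$, and bisect them repeatedly until none is longer than $\delta$. The resulting sampling $\pi''$ has $O(N/\delta)$ cells and mesh at most $\delta$. For $j\in J$, it has the same $T_j$ and $Z^3_j$ as the move. Its $Z^4_j$ differs by $[B_j,T_j]$, where $B_j$ is the difference of the two areas $A_j$.

The flattening and each round of bisection contribute to $B_j$ a term $\pm\frac12\sum_{i<i(j)}T'_i$. Here $T'$ is the family of triangles of an admissible sampling with $O(N/\delta)$ cells, and $i(j)$ is a deterministic index. There are $O(\log(2/\delta))$ such terms. Using the nodes for the index $i$, we have
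\[
\sum_j\epsilon_j\Big[\sum_{i<i(j)}T'_i,T_j\Big]=\sum_\nu\Big[\sum_{i\in\nu^-}T'_i,\sum_{j:\,i(j)\in\nu^+}\epsilon_jT_j\Big].
\]
By \eqref{eq:super}, this has norm $\lesssim\log(2N/\delta)\tn{T'}\,\tn T$. It remains to apply \eqref{eq:H} to $T'$ and to $\pi''$.
\end{proof}

In particular, $\Lambda\prec1$ for every move. For a sampling $\pi$ and a node $\nu$, set
\[
E_\nu:=S(X^\pi)_{I_\nu}-\exp(X_{I_\nu}).
\]

\begin{proposition}\label{prop:key}
For every truncation level $n$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every admissible sampling, $\sum_\nu\|E_\nu\|^2\prec1$.
\item For every move, $\tn u\prec\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) is trivial for $n\le1$. We assume it at level $n-2$, and prove (ii) and then (i) at level $n$. Since $T_j$ has degree two, only the levels up to $n-2$ of $G_j$ matter, and we truncate there in Steps 1--3.

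\smallskip\emph{Step 1: Decomposition of $G_j$.} Fix $v$ and $j\in J$, and drop $j$ from the notation. Let $\nu_1\supset\dots\supset\nu_{k-1}$ be the nodes whose right child contains $j$, and let $\nu_k$ be the leaf $j$. The left children $\nu_i^-$, $i<k$, partition $\{1,\dots,j-1\}$. Hence
\[
G=g_1\cdots g_k,\qquad g_i=e^{y_i}+E_i,
\]
where $y_i=X_{I_{\nu_i^-}}$ and $E_i=E_{\nu_i^-}$ for $i<k$, while $y_k=w-X_{t_{j-1}}$ and $E_k=0$. The pair $(y_i,E_i)$ depends only on $\nu_i$. Moreover,
\begin{equation}\label{eq:tail}
\begin{gathered}
y_{i'}\in\cC_{\nu_i}\ \text{ for }i'\ge i,\qquad\sum_{i'<i}y_{i'}=X_{s_{\nu_i}},\qquad\sum_iy_i=w,\\
A=\frac12\sum_{i<i'}[y_i,y_{i'}]+\sum_iE_i^{(2)},
\end{gathered}
\end{equation}
where $E_i^{(2)}$ is the second level of $E_i$.

By the induction hypothesis, $E_i\prec1$. An entry of a product of consecutive $g_i$, or of its inverse, is a sum of $O(\log^n2N)$ products of at most $n$ entries of the $g_i^{\pm1}$, and so it is $\prec1$. In particular, signatures between partition points are $\prec1$. The induction hypothesis also shows that $r_\nu:=\max_{\nu'\subset\nu}\|E_{\nu'}\|$ satisfies $\sum_\nu r_\nu^2\prec1$.

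\smallskip\emph{Step 2: The first derivative.} For $h\in\cH$, set
\[
\varphi_i=g_i^{-1}D_hg_i,\qquad\Gamma_i=g_{i+1}\cdots g_k,\qquad\psi_i=\Ad_{\Gamma_i^{-1}}\varphi_i,\qquad m_i(h)=\psi_i-y_i(h).
\]
Then $G^{-1}D_hG=w(h)+m(h)$, where $m=\sum_im_i$. We have
\begin{equation}\label{eq:phi}
\varphi_i-y_i(h)=g_i^{-1}\Big(\big(D_he^{y_i}-e^{y_i}y_i(h)\big)+D_hE_i-E_i\,y_i(h)\Big),
\end{equation}
and $D_he^y-e^yy(h)$ is a linear combination of terms $y^r[y(h),y]y^s$. Furthermore,
\[
m_i(h)=\Ad_{\Gamma_i^{-1}}\big(\varphi_i-y_i(h)\big)+\Gamma_i^{-1}[y_i(h),\Gamma_i].
\]
We expand the last bracket by the Leibniz rule. This shows that $m_i$ is a combination of the entries of
\[
[Dy_i,y_{i'}],\qquad DE_i,\qquad E_{i'}\,Dy_i\qquad(i'\ge i).
\]
The first kind is covered by Lemma~\ref{lem:mult}. The other two are $\prec r_{\nu_i}$, and lie in a space of bounded dimension determined by $\nu_i$. Thus
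\begin{equation}\label{eq:m}
m_i,\quad m_i\otimes Dy_i,\quad m_i\otimes DX_{s_{\nu_i}}\quad\text{are multipliers.}
\end{equation}
Here and below, we index $\nu_i$ by its height, and take a term to be zero when that height does not occur for $j$. With $F=\Ad_G$, we have obtained
\begin{equation}\label{eq:DF}
D_hF=F\big(\ad w(h)+\ad m(h)\big),\qquad m\text{ a multiplier.}
\end{equation}

\smallskip\emph{Step 3: The second derivative.} Differentiating $F=\Ad_{g_1}\cdots\Ad_{g_k}$ twice gives
\[
F^{-1}D_h^2F=\sum_i(\ad\psi_i)^2+2\sum_{i<i'}\ad\psi_i\ad\psi_{i'}+\sum_i\ad\big(\Ad_{\Gamma_i^{-1}}D_h\varphi_i\big).
\]
We write $\equiv$ for equality of quadratic forms in $h$ up to an $\cH\otimes\cH$-valued multiplier.

Differentiate \eqref{eq:phi}, and use $D_h[y(h),y]=[y(h),y(h)]=0$. We find that $D_h\varphi_i$ is a combination of entries of $D_h^2E_i$, and of products of an entry of $[y_i(h),y_i]$, $D_hE_i$ or $E_iy_i(h)$ with an entry of $y_i(h)$ or $D_hE_i$. The term $[Dy_i,y_i]\otimes Dy_i$ is covered by Lemma~\ref{lem:mult}. All the others are determined by $\nu_i$ and are $\prec r_{\nu_i}$. So the last sum is $\equiv0$.

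In the first two sums, substitute $\psi_i=y_i(h)+m_i(h)$. The terms with two factors $m$ are $\equiv0$. By \eqref{eq:tail}, the terms without $m$ add up to
\[
(\ad w(h))^2+\ad\sum_{i<i'}[y_i(h),y_{i'}(h)]\equiv D_h^2\big(\tfrac12(\ad w)^2+\ad A\big).
\]
By \eqref{eq:m} and \eqref{eq:tail}, the terms with one factor $m$ are
\[
\equiv2\sum_i\ad m_i(h)\ad\sum_{i'>i}y_{i'}(h)\equiv2\ad m(h)\ad w(h).
\]
In summary,
\begin{equation}\label{eq:D2F}
D_h^2F\equiv F\,D_h^2\big(\tfrac12(\ad w)^2+\ad A\big)+2F\ad m(h)\ad w(h).
\end{equation}

\smallskip\emph{Step 4: Integration by parts.} Let $\tau_j=\frac12D^2T_j$, so that $\tn\tau+\tn{\E T}\lesssim\tn T$. Define the deterministic tensors
\[
\Xi^3_j=\tau_j\cdot D(\ad w_j),\qquad\Xi^4_j=\big\langle\tau_j,D^2\big(\tfrac12(\ad w_j)^2+\ad A_j\big)\big\rangle,
\]
in which the operators act on the $\cT$-valued part of $\tau_j$. By \eqref{eq:ibp},
\begin{equation}\label{eq:Xi}
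\Pi_1Z^3_j=[w_j,\E T_j]+2D^*\Xi^3_j,\qquad\E Z^4_j=\E\big[\tfrac12(\ad w_j)^2+\ad A_j\big]\E T_j+\Xi^4_j .
\end{equation}
Hence $\tn{\Xi^3}+\tn{\Xi^4}\prec\Lambda$ in setting (A). In setting (B), the same holds for the averages $\bar\Xi^3,\bar\Xi^4$ over $v$. The term $\Xi^4$ only occurs if $n\ge4$.

We now apply \eqref{eq:ibp} to $\sum_j\epsilon_jF_jT_j$. Since $\max_j|F_j|\prec1$, the first two terms contribute $\prec\tn T$. In the other two we insert \eqref{eq:DF} and \eqref{eq:D2F}, recalling that $\tau_j$ is symmetric. By Lemma~\ref{lem:contract}, all multipliers contribute $\prec\tn T$. We are left with bounding the $L^2$-norms of
\begin{equation}\label{eq:three}
\sum_j\epsilon_jF_j\,\Xi^3_j,\qquad\sum_j\epsilon_jF_j\,\Xi^4_j,\qquad\sum_j\epsilon_j(F_j\ad m_j)\cdot\Xi^3_j ,
\end{equation}
where $m_j$ now denotes the multiplier $m$ belonging to $j$. In setting (A), the first two sums are $\prec\Lambda$ because $\max_j|F_j|\prec1$, and the third is $\prec\Lambda$ by Lemma~\ref{lem:contract}. These bounds are uniform in $v$. In Lemma~\ref{lem:stokes}, the remainders contribute $\prec\sum_j\|T_j\|^2\le\tn T^2\prec\Lambda$. This proves (ii) in setting (A).

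\smallskip\emph{Step 5: Setting \textup{(B)}.} We must bound the averages of \eqref{eq:three} over $v$. Each summand has the form $M(v)\Xi(v)$, with $M=F$ or $M=F\ad m$. Let $v_0$ be the vertex at which $w=o:=X_{t_{j-1}}$, and put $p=w(v)-o$. Then
\[
\int M(v)\,\Xi(v)\dd v=\int M(v)\,\bar\Xi\dd v+\int\big(M(v)-M(v_0)\big)\big(\Xi(v)-\bar\Xi\big)\dd v .
\]
The first integral is handled as in Step 4. For the second, $G(v)=G(v_0)e^p$ implies
\begin{align*}
F(v)-F(v_0)&\prec\ell_j,\\
m(v)-m(v_0)&=(\Ad_{e^{-p}}-1)\big(m(v_0)+Do\big)+\big(e^{-p}De^p-Dp\big).
\end{align*}
So $m(v)-m(v_0)$ is $\ell_j$ times a combination of $m(v_0)$, $Do$ and $Dp$.

On the other hand, $\Xi^3(v)-\bar\Xi^3$ is a contraction of $\tau_j$ with $Dp'$ for some $p'\in\cC_j$. Since $A(v)=A(v_0)+\frac12[o,p]$, the difference $\Xi^4(v)-\bar\Xi^4$ is an average of contractions of $\tau_j$ with $Dp'\otimes Do$ and $Dp'\otimes Dp'$, where $p'\in\cC_j$. The second integrand is therefore an average of contractions of $\tau_j$ with combinations of
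\[
\ell_jDp',\qquad\ell_jDp'\otimes Dp'',\qquad\ell_jDp'\otimes Do,\qquad\ell_jDp'\otimes m(v_0)\qquad(p',p''\in\cC_j).
\]
These are multipliers by Lemma~\ref{lem:mult}, so they contribute $\prec\tn T$. This proves (ii).

\smallskip\emph{Step 6: Proof of \textup{(i)}.} Let $\pi_l$ be the flat sampling whose cells are the intervals $I_\nu$ of height $l$, and put $\pi_{-1}=\pi$. The polygon $X^{\pi_{l-1}}$ arises from $X^{\pi_l}$ by one move; let $u^l$ be the corresponding family. For a node $\nu$ of height at least $l$, Lemma~\ref{lem:stokes} gives
\[
S(X^{\pi_{l-1}})_{I_\nu}-S(X^{\pi_l})_{I_\nu}=\big(\Ad_{S(X^{\pi_l})_{0,s_\nu}^{-1}}P_\nu\big)\,S(X^{\pi_l})_{I_\nu},
\]
where $1+P_\nu$ is the product of the $1+u^l_j$ over the cells of $\pi_l$ in $I_\nu$. As $P_\nu$ starts at level two, the signatures on the right are only needed up to level $n-2$. By (ii) and Lemma~\ref{lem:prod}, the difference is $\prec\tn{u^l}_\nu$. Summing over $l$ gives $\|E_\nu\|\prec\sum_l\tn{u^l}_\nu$. Then (i) follows from \eqref{eq:super} and $\tn{u^l}\prec1$.
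\end{proof}

\subsection{Sufficiency of the three series}\label{sec:suff}

\begin{proof}[Proof of \eqref{eq:H}$\Rightarrow$\textup{(a)}]
Proposition~\ref{prop:key} and Lemmas~\ref{lem:prod}, \ref{lem:stokes} and \ref{lem:Lambda} show that a move with $N$ cells, which only changes cells of length at most $\delta$, satisfies
\begin{equation}\label{eq:onemove}
\|S(X^{\pi'})_{0,1}-S(X^\pi)_{0,1}\|\lesssim N^\kappa\delta^{\theta-\kappa}.
\end{equation}
Inserting at most one new partition point into each flat cell is a move.

\smallskip\emph{Step 1: Convergence on $[0,1]$.} Let $|\pi|\le\delta\le1$. Since $N$ may be arbitrarily large, we first thin out the partition. For $l\ge0$, divide $[0,1]$ into $2^l$ disjoint dyadic intervals, and keep the first and the last partition point in each. A cell of the new partition either lies in one dyadic interval, in which case we make it flat, or is a cell of $\pi$, in which case we keep its apex. Call the result $\pi^l$.

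This sampling has $O(2^l)$ cells, and $\pi^l=\pi$ for large $l$. We pass from $\pi^l$ to $\pi^{l+1}$ by at most three moves, namely two insertions and the addition of apexes. They only change cells of length at most $2^{-l}$. Choose $l_0$ with $2^{-l_0}\le\delta<2^{1-l_0}$. Summing \eqref{eq:onemove} over $l\ge l_0$, we may replace $\pi$ by $\pi^{l_0}$ at a cost of $O(\delta^{\theta-\kappa})$. The latter has mesh at most $\delta$ and $O(1/\delta)$ cells.

Any two samplings of this kind are connected by $O(\log(2/\delta))$ moves: flatten both, and reach their common refinement by repeatedly inserting, in each cell, the median of the missing points. Hence $S(X^\pi)_{0,1}$ has a limit and satisfies \eqref{eq:rate}. Taking $\delta=1$, we also see that it is bounded in $L^2$.

\smallskip\emph{Step 2: Rescaling.} Let $\beta<\min(\alpha,\theta/4)$. We claim that the processes \eqref{eq:rescale} satisfy \eqref{eq:holder} and \eqref{eq:H} uniformly. They are clearly uniformly balanced if $X$ is balanced, and only \eqref{eq:H} needs a proof.

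Put $\eta=t-s$. Transfer a sampling with $N$ cells and mesh $\delta$ to $[s,t]$, and complete it with flat cells to a sampling of $[0,1]$ with mesh $\delta\eta$ and $O(N/\eta)$ cells. Let $\Gamma$ be the signature of the polygon on $[0,s]$. Moving the origin to time $s$ replaces $\Ad_{G_j}T_j$ by $\Ad_{\Gamma^{-1}}\Ad_{G_j}T_j$. Thus $Z^3_j$ changes by $-[X_s,T_j]$, and $Z^4_j$ changes by $-[X_s,Z^3_j]$ plus the degree two part of $\Ad_{\Gamma^{-1}}$ applied to $T_j$.

We have $\E[X_s,Y]=\E[X_s,\Pi_1Y]$ for any $Y$, and $\|\Gamma\|\lesssim(N/\eta)^\kappa$ by Proposition~\ref{prop:key}. The three series of the rescaled process are therefore
\[
\lesssim\eta^{-4\beta}(N/\eta)^\kappa(\delta\eta)^\theta\le N^\kappa\delta^\theta
\]
for small $\kappa$, as claimed.

\smallskip\emph{Step 3: H\"older metrics.} Applying Step 1 to \eqref{eq:rescale}, we obtain limits $\bX_{s,t}$ which satisfy Chen's identity and $\|\bX^k_{s,t}\|\lesssim|t-s|^{k\beta}$. With $\gamma_0=\min(\beta,\theta/2)$, we also obtain
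\[
\|S^k(X^\pi)_{s,t}\|\lesssim|t-s|^{k\beta},\qquad\|S^k(X^\pi)_{s,t}-\bX^k_{s,t}\|\lesssim|\pi|^{\gamma_0}
\]
for partition points $s<t$. These bounds extend to all $s<t$ by Chen's identity, because $X^\pi$ has at most two segments on each incomplete cell. For $\beta'<\beta$, interpolation gives
\[
\|S^k(X^\pi)_{s,t}-\bX^k_{s,t}\|\lesssim|\pi|^{\gamma_0(1-\beta'/\beta)}|t-s|^{k\beta'} .
\]
The same bounds hold in every $L^p$. By Kolmogorov's criterion, the lifts $S(X^\pi)$ are Cauchy in $L^p$ at a polynomial rate for $\rho_{\beta'',n}$, for all $\beta''<\beta'$. Their limit is a geometric rough path and a modification of $\bX$. This proves Theorem~\ref{thm:main} and Remark~\ref{rem:extra}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Identically distributed components}

In the classical situation, the third series vanishes and the criterion only involves the usual interpolations.

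\begin{corollary}\label{cor:iid}
Let the components of $X$ be independent copies of a scalar process $x$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The piecewise linear interpolations of $X$ converge in the sense of Theorem~\ref{thm:main}\textup{(a)}.
\item The levels two and three of their signatures on $[0,1]$ converge in $L^2$ at a polynomial rate.
\item There is $\theta>0$ with the following property. For any partition of mesh $\delta$ and any $r_j\in[t_{j-1},t_j]$, put $a_j=x_{t_{j-1},r_j}$, $b_j=x_{r_j,t_j}$ and $c_j=\frac13(x_{t_{j-1}}+x_{r_j}+x_{t_j})$. Then, for all signs $\epsilon_j$ and all $h$ in the unit ball of the Cameron--Martin space of $x$,
\begin{gather*}
\sum_{i,j}\epsilon_i\epsilon_j\big(\E[a_ia_j]\,\E[b_ib_j]-\E[a_ib_j]\,\E[b_ia_j]\big)\lesssim\delta^{2\theta},\\
\sum_j\big|\E[c_ja_j]\,h_{r_j,t_j}-\E[c_jb_j]\,h_{t_{j-1},r_j}\big|\lesssim\delta^\theta .
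\end{gather*}
\end{enumerate}
\end{corollary}

\begin{proof}
We are in setting (B). By Wick's formula, the two inequalities say that $\Sigma_2$ and $\Sigma_3$ are $O(\delta^\theta)$. The argument of Section~\ref{sec:nec} deduces them from the levels two and three. It remains to show that $\Sigma_4=0$.

The Lie element $\E Z^4_j$ is invariant under sign changes and permutations of the basis $(e_k)$ of $\R^d$. Invariance under sign changes makes it a linear combination of the brackets $[e_k,[e_l,[e_k,e_l]]]$. By the Jacobi identity, such a bracket changes sign when $k$ and $l$ are exchanged. So $\E Z^4_j=0$.
\end{proof}

\subsection{Covariance and Cameron--Martin criteria}

Under a Hilbert--Schmidt bound on the covariance, the only obstruction is the mean of the area.

\begin{corollary}\label{cor:HS}
Suppose that, for some $\theta>0$, all $\delta\le1$, and all finite families of non-overlapping intervals $I_j$ of length at most $\delta$,
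\begin{equation}\label{eq:HS}
\sum_{i,j}\big|\E[X_{I_i}\otimes X_{I_j}]\big|^2\lesssim\delta^{2\theta}.
\end{equation}
Then the conditions of Theorem~\ref{thm:main} hold in setting \textup{(A)} if and only if $\sum_j|\E T_j|\lesssim|\pi|^{\theta'}$ for some $\theta'>0$. In that case, \eqref{eq:H} holds with exponent $\min(\theta,\theta')$.
\end{corollary}

\begin{proof}
Necessity is part of the bound on $\Sigma_2$. Conversely, let $\delta=|\pi|$. For a family $y$ of first chaos vectors, let $\Theta(y)$ be the sum of $Dy_j^k\otimes Dy_j^k$ over its members $j$ and the components $k$. Then \eqref{eq:HS} says that the Hilbert--Schmidt norm of this positive operator is $O(\delta^\theta)$ for families of increments. By Jensen's inequality, the same holds whenever $y_j\in\cC_j$. Cauchy--Schwarz gives
\[
\tn{T-\E T}^2\lesssim|\Theta(a)||\Theta(b)|\lesssim\delta^{2\theta},
\]
which bounds $\Sigma_2$.

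Recall the vectors $y_i$ from \eqref{eq:tail}. Those belonging to the nodes of one height form a family $y$ with $|\Theta(y)|\lesssim1$, and
\[
\sum_{j,\nu}|\E[a_j\otimes y_\nu]|^2=\langle\Theta(a),\Theta(y)\rangle\lesssim\delta^\theta .
\]
Consequently, $\sum_j|\E[a_j\otimes z_j]|^2\prec\delta^\theta$ whenever $z_j$ is a sum of some of the $y_i$ belonging to $j$, for example $z_j=w_j$. Also $\sum_j|a_j(h)|^2\lesssim\delta^\theta|h|^2$. The same bounds hold for $b_j$, so Cauchy--Schwarz gives $\tn{\Xi^3}\prec\delta^\theta$.

By \eqref{eq:tail}, $A_j=\frac12\sum_i[X_{s_{\nu_i}},y_i]+\sum_iE_i^{(2)}$. The contributions of the first sum and of $(\ad w_j)^2$ to $\tn{\Xi^4}$ are $\prec\delta^\theta$ by the same bounds. Proposition~\ref{prop:key} at level two, which only uses $\Sigma_2$, shows that $A_j\prec1$ and that $\sum_iD^2E_i^{(2)}$ is a multiplier. The latter therefore contributes $\prec\tn\tau\lesssim\delta^\theta$. We conclude by \eqref{eq:Xi}.
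\end{proof}

The means $\E T_j$ vanish whenever the matrices $\E[X_s\otimes X_t]$ are symmetric, which is weaker than independence of the components. If the covariance has finite 2D $\rho$-variation for some $\rho<2$, then \eqref{eq:HS} holds with $\theta=\alpha(2-\rho)$. This recovers the existence of the lift of \cite{FV10a} for H\"older processes. The criterion of \cite{GK23} is also included, for every positive exponent.

\begin{corollary}
Suppose that the matrices $\E[X_s\otimes X_t]$ are symmetric and that, for some $q\ge1$ with $\alpha+1/q>1$,
\[
\|h\|_{q\text{\rm-var};[s,t]}\lesssim|t-s|^\alpha|h|\qquad\text{for all }h\in\cH\text{ and }s<t .
\]
Then Theorem~\ref{thm:main}\textup{(a)} holds for every $\beta<\alpha$, and \eqref{eq:rate} holds with $\theta=\alpha+1/q-1$.
\end{corollary}

\begin{proof}
We may assume that $q>1$; let $q'$ be its conjugate exponent. For each component $k$,
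\[
\sum_{i,j}\E[X^k_{I_i}X^k_{I_j}]^2=\E\sup_{|h|\le1}\Big(\sum_jX^k_{I_j}h^k_{I_j}\Big)^2\lesssim\E\Big(\sum_j|X_{I_j}|^{q'}\Big)^{2/q'}\lesssim\delta^{2(\alpha-1/q')} .
\]
Since $\Theta$ is the sum of the operators of the components, \eqref{eq:HS} follows. The assumptions are invariant under \eqref{eq:rescale} with $\beta=\alpha$, so Remark~\ref{rem:extra} applies.
\end{proof}

For fractional Brownian motion with $1/4<H<1/2$, we may take $\alpha=H$ and $1/q$ arbitrarily close to $H+1/2$. Then \eqref{eq:rate} gives the rate $(2H-1/2)^-$ of Friz and Riedel \cite{FR14}.

\subsection{Optimality of the number of levels}

\begin{proposition}
There are Gaussian processes in $\R^2$ satisfying \eqref{eq:holder} with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The components are i.i.d. The second level of the signatures of the piecewise linear interpolations converges at a polynomial rate, but the third is unbounded in $L^2$.
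\item The components are independent. The levels two and three converge at a polynomial rate along all samplings, but the fourth level of the piecewise linear interpolations is unbounded in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m\ge1$, put $M=2^m$. On $[2^{-m},2^{1-m}]$, the process will be a \emph{burst}: a polygon from $0$ to $0$, with at most $M^C$ steps of equal duration and with $L^2$-amplitude $O(1/M)$. It is built from independent standard Gaussians $\xi,\eta$ carrying various indices. Such a process satisfies \eqref{eq:holder} for some $\alpha>0$.

Suppose that, for every sampling, the cells inside burst $m$ contribute $O(1/M)$ to $\Sigma_2$, or to $\Sigma_3$. Assign every other cell to the smallest $m$ whose burst it overlaps. This adds at most one cell per burst, with $\|T_j\|\lesssim M^{-2}$. Moreover, only $O(M^C)$ of the cells belonging to $m$ have $T_j\ne0$. So the series in question is
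\[
\lesssim\sum_m\min(M^{-1},M^C|\pi|^\alpha)\lesssim|\pi|^\theta
\]
for some $\theta>0$. By Remark~\ref{rem:extra}(ii), the corresponding levels then converge. In the opposite direction, the argument of Section~\ref{sec:nec} shows that if the first $k$ levels of the piecewise linear interpolations are bounded, then so is the averaged series $\Sigma_k$.

Put $r=M^{-20}$. An \emph{$(L,u)$-block} is a deterministic planar path $(f,g)$ with three phases. It moves linearly from $(0,0)$ to $(0,L)$, runs $u/r^2$ times anticlockwise around the square $[0,r]\times[L,L+r]$, and returns linearly to $(0,0)$. For cells inside the second phase, the signed areas of the triangles have absolute sum $O(u)$, since each area is at most $r$ times the length travelled. A \emph{half loop} is a cell which covers two sides of the square, the first one horizontal, with its apex at the corner. Below, $T_j^{12}$ is the coefficient of $[e_1,e_2]$ in $T_j$.

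\smallskip(i) The burst of the scalar process consists of $M^{12}$ consecutive $(M^{-4},M^{-7})$-blocks, and $x=\xi f+\eta_Bg$ in block $B$. For cells inside block $B$, the $T^{12}_j$ are multiples of $\xi^1\eta_B^2-\eta_B^1\xi^2$, where superscripts denote the two copies. Their coefficients have absolute sum $O(M^{-7})$. By orthogonality, these cells contribute $O(M^6M^{-7})$ to $\Sigma_2$.

At most $M^{12}$ cells overlap several blocks. Up to an error $O(r)$, each of their $T_j^{12}$ is a sum of at most three terms $O(M^{-8})(\eta_B^1\eta_{B'}^2-\eta_{B'}^1\eta_B^2)$. Different cells involve different pairs $\{B,B'\}$, so the total contribution is $O(M^{-2})$. Hence the second level converges.

For a half loop, in the notation of Corollary~\ref{cor:iid},
\[
\E[c_ja_j]b_j-\E[c_jb_j]a_j=-M^{-4}r^2\xi+O(r^3).
\]
Taking all half loops of the burst as cells gives $\Sigma_3\gtrsim M^{12}M^{-7}M^{-4}=M$.

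\smallskip(ii) The burst consists of $M^6$ rounds. In round $R$, first $X^1$ moves linearly from $0$ to $\xi_R/M$, with $X^2=0$. Then there are $M^{12}$ consecutive $(M^{-6},M^{-10})$-blocks, and in block $B$ we set $X^1=\xi_R(1/M+f)$ and $X^2=\eta_Bg$. Finally, $X^1$ returns linearly to $0$. Each of the $M^{18}$ blocks has its own $\eta_B$.

There are $O(M^6)$ cells containing an endpoint of one of the two long segments of $X^1$, and each has $\|T_j\|\lesssim M^{-7}$. Among the others, $O(M^{18})$ contain an endpoint of a phase, and each has $\|T_j\|\lesssim r$. Together they contribute $O(1/M)$ to $\Sigma_2$ and $\Sigma_3$.

For all remaining cells, $T^{12}_j=\sigma_j\xi_R\eta_B$, where $\sum|\sigma_j|\lesssim M^{-10}$ in each block. They contribute $O(M^9M^{-10})$ to $\Sigma_2$. Further,
\[
\Pi_1(w^1_jT^{12}_j)=O(M^{-1})\,\sigma_j\eta_B,\qquad\Pi_1(w_j^2T_j^{12})=O(M^{-6})\,\sigma_j\xi_R .
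\]
So their contribution to $\Sigma_3$ is $O(M^9M^{-10}M^{-1}+M^3M^{12}M^{-10}M^{-6})=O(1/M)$. Hence the levels two and three converge.

Since $d=2$, we have $[A_j,T_j]=0$. For a half loop, uniformly in $v$,
\[
\E Z^4_j=\E[w^1_jw^2_jT_j^{12}]\,[e_1,[e_2,[e_1,e_2]]],\qquad\E[w^1_jw^2_jT_j^{12}]=(1+o(1))M^{-7}r^2 .
\]
Taking all half loops of the burst as cells gives $\Sigma_4\gtrsim M^{18}M^{-10}M^{-7}=M$.
\end{proof}

\end{document}
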